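\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\Tr{\mathrm{Tr}\,}

\title{Loop structure of scale-free networks with given two-point correlations:\\ sharp bounds at every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far the two-point degree correlations of a single scale-free network determine its loops, with no assumption of randomness. Let $2<\gamma<3$ be the degree exponent and $\Lambda\sim N^\theta$ the largest eigenvalue of the correlation matrix $C$. We find the largest possible scaling exponent of the number $N_h$ of loops of length $h$, both for fixed $h$ and for $h$ growing as a power of the size $N$. For $\theta>1/[2(\gamma-1)]$ we prove that the Markovian estimate $\mathrm{Tr}\,C^h/2h$ is a lower limit for short even loops, and we find the length up to which the growth $\Lambda^h$ is guaranteed. The two limits meet at $\theta=1/\gamma$, so that the networks richest in loops are necessarily Markovian. All these exponents are attained by explicit power-law networks. The results are compared with those measured in the Internet.
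\end{abstract}
\maketitle

The Internet at the Autonomous System (AS) level is one of the best studied scale-free networks \cite{Faloutsos}. Its degrees follow a law $P(k)\sim k^{-\gamma}$, the degrees of linked nodes are correlated \cite{PVV}, and it is rich in loops, i.e. cycles with no repeated node. How much of the last property follows from the first two?

Bianconi, Caldarelli and Capocci \cite{BCC} found that in the AS maps the number of loops of length $h=3,4,5$ grows with the number of nodes as $N_h\sim N^{\xi(h)}$. They also found that $N_h$ is close to $T_h/2h$, where
\be
T_h=\Tr C^h,\qquad C_{kk'}=(k'-1)P(k|k'),
\ee
and $P(k|k')$ is the fraction of the links leaving degree $k'$ that end at degree $k$. For this reason they called the Internet Markovian. The largest eigenvalue of $C$ was seen to scale as $\Lambda\sim N^\theta$. The quantity $\Lambda^h/2h$ was proposed as an upper limit for $N_h$, up to a length $h^*\sim N^{1/(\gamma-1)}$ in correlated graphs.

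Later theory has dealt mostly with ensemble averages. Bianconi and Marsili obtained a law of the form $\Lambda^h/2h$ by a saddle-point calculation for correlated graphs with independent links \cite{BM}. Rigorous asymptotics are known for rank-one random graphs \cite{JLS}. Such results cannot tell whether a given network obeys the law.

For individual graphs, the best upper bound we know comes from database theory \cite{JRR,ANOS}. It gives $\xi(h)\le h/\gamma$ and makes no use of correlations. Lower bounds on even loops follow from Janzer's estimate of self-intersecting walks \cite{Janzer}. Sharp counts at fixed length have recently been obtained when the largest adjacency eigenvalue is of the order of the square root of the number of links \cite{LLLZ}, a regime that scale-free networks with $\gamma>2$ never reach.

In this paper we will prove upper and lower limits on $N_h$ in terms of $C$ that hold for every scale-free network, and we will show that their exponents cannot be improved. The upper limit is a power of $N$ below that of Refs.~\cite{JRR,ANOS} whenever $\theta<1/\gamma$. The lower limit extends to loops whose length is a power of $N$. Together they turn the Markovian law into a theorem, with an optimal error term, for the even loops of all networks with large enough $\theta$. They also show that, for a single network, $\Lambda^h$ is not an upper limit at short lengths.

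We consider a simple graph with no isolated nodes, adjacency matrix $a$ and degrees $k_i$. We fix $2<\gamma<3$ and set
\be
S=\sum_i k_i^{\gamma-1}.
\ee
Inequalities written in terms of $S$ hold for every graph. Statements on exponents refer to sequences of networks with $N\to\infty$ and
\be
S=N^{1+o(1)},\qquad \Lambda=N^{\theta+o(1)},\qquad\theta>0.
\label{class}
\ee
The condition on $S$ holds whenever at most $N^{1+o(1)}k^{1-\gamma}$ nodes have degree $\ge k$, since the $i$th largest degree then obeys $k_i^{\gamma-1}\le N^{1+o(1)}/i$. No structural cutoff is imposed.

All loops lie in the subgraph induced by the nodes of degree at least two. We call $\hat a$ its adjacency matrix, while $k_i$ always denotes the degree in the whole network. We write $\|X\|$ for the operator norm and $\|X\|_q=(\Tr|X|^q)^{1/q}$ for the Schatten norms.

Let $n_k$ be the number of nodes of degree $k$, and $m_{kk'}$ the number of ordered pairs of linked nodes of degrees $k,k'$. For the degrees present in the network put $w_k^2=(1-1/k)/n_k$. Then $C_{kk'}=m_{kk'}w_{k'}^2$, so $C$ has the same eigenvalues as the nonnegative symmetric matrix
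\be
M_{kk'}=w_km_{kk'}w_{k'},
\ee
and $\Lambda=\|M\|$. We will use two properties of $M$. First, $M=V^T\hat aV$ with $V_{ik}=w_k\delta_{k_i,k}$ and $\|V\|\le1$. As usual for quotient matrices \cite{Haemers}, this gives
\be
\Lambda\le\|\hat a\|,\qquad \Lambda\le\|M\|_q\le\|\hat a\|_q .
\label{quot}
\ee
Second, we can test $M$ on the vectors $f(k)/w_k$ and $g(k)/w_k$, $k\ge2$. Since $w_k^{-2}\le2n_k$, any functions $f,g$ of the degree satisfy
\be
\sum_{ij}\hat a_{ij}f(k_i)g(k_j)\le2\Lambda\Big[\sum_if(k_i)^2\sum_jg(k_j)^2\Big]^{1/2}.
\label{test}
\ee

We start from the upper limits. {\it Every network satisfies}
\bea
N_3&\le&\tfrac12\,S\Lambda^{3-\gamma},\label{U3}\\
2hN_h&\le&(2\Lambda S)^{h/(\gamma+1)},\label{U4}\\
N_h^{1/h}&\le&2e\min\Big\{\Big(\frac{2\Lambda S}{h}\Big)^{\frac1\gamma},\Big(\frac Sh\Big)^{\frac1{\gamma-1}}\Big\},\label{UL}
\eea
{\it where the last two inequalities hold for all $h\ge4$.}

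For the triangles, $6N_3\le\sum_{ij}\hat a_{ij}\min(k_i,k_j)=\sum_{k\ge1}E_k$, where $E_k$ is the sum of $\hat a_{ij}$ over $k_i,k_j\ge k$. For $k\le\Lambda$ we bound $E_k$ by the sum of the degrees that are $\ge k$. For $k>\Lambda$ we use Eq.~(\ref{test}), which bounds $E_k$ by $2\Lambda$ times the number of nodes of degree $\ge k$. Thus
\be
6N_3\le\sum_ik_i\min(k_i,\Lambda)+2\Lambda\sum_{k_i>\Lambda}k_i\le3S\Lambda^{3-\gamma},
\ee
which is Eq.~(\ref{U3}).

For longer loops we first show that the adjacency matrix $b$ of any subgraph obeys, for $q>2$,
\be
\Tr|b|^q\le W_q(b)\equiv\sum_{ij}b_{ij}(k_ik_j)^{(q-2)/2}.
\label{schatten}
\ee
We use the three-lines theorem for Schatten norms \cite{GK}. It states that if a matrix function $F(z)$ is analytic and bounded for $0\le\mathrm{Re}\,z\le1$, with $\|F\|\le1$ on $\mathrm{Re}\,z=0$ and $\|F\|_2\le A$ on $\mathrm{Re}\,z=1$, then $\|F(t)\|_{2/t}\le A^t$ for $0<t<1$.

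The matrix $X_{ij}=b_{ij}/\sqrt{k_ik_j}$ has $\|X\|\le1$, because $2|x_ix_j|/\sqrt{k_ik_j}\le x_i^2/k_i+x_j^2/k_j$. Take $F_{ij}(z)=X_{ij}(k_ik_j)^{qz/4}$. On $\mathrm{Re}\,z=0$ it differs from $X$ by diagonal unitary factors, and on $\mathrm{Re}\,z=1$ it has $\|F\|_2^2=W_q(b)$. Since $F(2/q)=b$, Eq.~(\ref{schatten}) follows.

Two values of $q$ are of interest:
\be
W_\gamma(\hat a)\le S,\qquad W_{\gamma+1}(\hat a)\le2\Lambda S.
\label{twoW}
\ee
The first bound follows from $2(k_ik_j)^{(\gamma-2)/2}\le k_i^{\gamma-2}+k_j^{\gamma-2}$. The second is Eq.~(\ref{test}) with $f=g=k^{(\gamma-1)/2}$.

Now $2hN_h\le\Tr\hat a^h\le\|\hat a\|_q^h$ for $h\ge q$. The choice $q=\gamma$ uses the degrees alone and gives back the known bound $2hN_h\le S^{h/\gamma}$ \cite{JRR,ANOS}. By Eq.~(\ref{quot}) it also gives the ceiling $\theta\le1/\gamma$. The choice $q=\gamma+1$ brings in the correlations and proves Eq.~(\ref{U4}).

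Equation (\ref{UL}) has to exploit self-avoidance. By Eq.~(\ref{twoW}) it is enough to show that, for $h\ge q$,
\be
N_h\le(2e\sigma)^h,\qquad\sigma=[W_q(\hat a)/h]^{1/(q-1)}.
\label{sigma}
\ee
We may assume $N_h>0$, and then $\sigma\ge1$. Call a link heavy if $k_ik_j>\sigma^2$ and light otherwise. The number $E$ of oriented heavy links is at most $W_q(\hat a)/\sigma^{q-2}=h\sigma$. The matrix $b$ of the light links obeys $b_{ij}\le\sigma X_{ij}$, so $\|b\|\le\sigma$. By Eq.~(\ref{schatten}), the loops made only of light links number at most $\sigma^{h-q}W_q(\hat a)/2h=\sigma^{h-1}/2$.

Consider next the oriented loops whose heavy links form a given set of $j\ge1$ oriented links. These links have distinct heads and distinct tails. The loop is determined by a bijection from heads to tails, together with a light walk, possibly of length zero, from each head to its image. Let $R$ be the $j\times j$ block of $(1-b/2\sigma)^{-1}$ with the heads as rows and the tails as columns, so that $\|R\|\le2$. The number of these loops, multiplied by $(2\sigma)^{j-h}$, is at most the permanent of $R$.

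The permanent is the expectation value of $R^{\otimes j}$ in the normalized symmetrization of $e_1\otimes\dots\otimes e_j$ \cite{MN}, so it is at most $2^j$. The oriented loops with a heavy link therefore number at most
\be
(2\sigma)^h\sum_j\binom Ej\sigma^{-j}\le(2\sigma)^he^{E/\sigma}\le(2e\sigma)^h .
\ee
Dividing by two and adding the light loops proves Eq.~(\ref{sigma}).

To read off the exponents, write $h=N^{\tau+o(1)}$, with $\tau=0$ for fixed $h$, and $N_h^{1/h}=N^{\varphi+o(1)}$. We have shown that $\xi(3)\le1+(3-\gamma)\theta$ and that, for $h\ge4$,
\be
\varphi\le\min\Big\{\frac{1+\theta}{\gamma+1},\ \frac{1+\theta-\tau}{\gamma},\ \frac{1-\tau}{\gamma-1}\Big\}.
\label{phi}
\ee
The first term is the smallest up to $\tau=(1+\theta)/(\gamma+1)$. The third is the smallest beyond
\be
\tau_1=1-(\gamma-1)\theta,
\ee
which is also the point where the bound drops below $\theta$.

We now turn to the lower limits. {\it For every network with $\Lambda>0$ and every even $h\ge4$,}
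\be
N_h\ge\frac{T_h}{2h}\Big[1-\frac{h^2S^{1/(\gamma-1)}}{2\,T_h^{2/h}}\Big].
\label{L}
\ee

To prove it, let $t=\Tr\hat a^h$ and $\mu_r(i)=(|\hat a|^r)_{ii}$. For each $i$ these are the moments of a probability measure, so they are log-convex in $r$, and $\mu_2(i)\le k_i$. A closed walk that is not a loop visits the same node at two positions, at a distance $r$ with $2\le r\le h-2$. For a given pair of positions, the number of such walks is at most
\bea
\sum_i\mu_r\mu_{h-r}&\le&\sum_i\mu_2\mu_{h-2}\le\sum_ik_i\,\mu_h^{1-2/h}\nonumber\\
&\le&\Big(\sum_ik_i^{h/2}\Big)^{2/h}t^{1-2/h},
\eea
where the last step is H\"older's inequality. Since $h/2>\gamma-1$, the prefactor is at most $S^{1/(\gamma-1)}$. There are fewer than $h^2/2$ pairs of positions, so Eq.~(\ref{L}) holds with $t$ in place of $T_h$. Finally $t\ge T_h$ by Eq.~(\ref{quot}), and the right-hand side is increasing wherever it is positive.

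For even $h$ we have $T_h\ge\Lambda^h$. At fixed $h$ the bracket in Eq.~(\ref{L}) therefore tends to one as soon as
\be
\theta>\theta_c\equiv\frac1{2(\gamma-1)},
\ee
and $\theta_c<1/\gamma$. Write $T_h=N^{\xi_C(h)+o(1)}$. Combining Eqs.~(\ref{U4}) and (\ref{L}), {\it for fixed even $h\ge4$ and $\xi_C(h)>h\theta_c$ the true exponent lies in the window}
\be
\xi_C(h)\le\xi(h)\le\frac{h+\xi_C(h)}{\gamma+1}.
\label{window}
\ee
Its width is less than $h(\gamma-2)/[2(\gamma^2-1)]$, and it vanishes at the ceiling $\xi_C(h)=h/\gamma$.

The growth $\Lambda^h$ persists far beyond the lengths covered by Eq.~(\ref{L}). {\it Let $\theta>\theta_c$ and fix}
\be
0<\tau<\tau_0\equiv\frac{2(\gamma-1)\theta-1}{\gamma-2}.
\ee
{\it Then, uniformly in even $h$ with $4\le h\le N^\tau$,}
\be
2hN_h\ge[(1-o(1))\Lambda]^h .
\label{LL}
\ee

The proof removes the largest hubs, keeps only links that lie on many short loops, and then lengthens a loop step by step. Put $p=\lceil\ln^2N\rceil$. For $h<2p$ the claim follows from Eq.~(\ref{L}), so let $h\ge2p$. Delete from $\hat a$ the nodes of degree larger than
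\be
D=(S\Lambda^{-2}\ln^2N)^{1/(\gamma-2)}.
\ee
The deleted part of the matrix has squared norm $\|\cdot\|_2^2$ at most $2SD^{2-\gamma}=2\Lambda^2/\ln^2N$. The remaining graph $H$ thus has largest eigenvalue $\rho\ge(1-o(1))\Lambda$. Its degrees are at most $D$, and $\Lambda^2/D=N^{\tau_0+o(1)}$.

Consider any subgraph of $H$ whose matrix $b$ has $\|b\|\ge(1-o(1))\Lambda$, and let $t_r=\Tr b^r$. Assign to each link $e$ a set $Z_e$ of at most $N^\tau$ nodes, not containing the ends of $e$. Call a closed walk bad if it repeats a node, or if it contains both a link $e$ and a node of $Z_e$. We claim that, for $p\le\ell\le2p$, only $o(t_{2\ell})$ closed walks of length $2\ell$ are bad. The argument is a variant of Janzer's \cite{Janzer}.

For a walk $\pi=(x_1,\dots,x_{\ell+1})$, let $Z(\pi)$ be the union of its nodes and of the sets $Z_e$ of its links, so that $|Z(\pi)|\le3\ell N^\tau$. After one of the $4\ell$ rotations and reflections, a bad walk $(x_0,\dots,x_{2\ell-1})$ has $x_0\in Z(\pi)$. Using the Cauchy--Schwarz inequality twice, the number of walks with this property is
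\bea
&&\sum_\pi\sum_{v\in Z(\pi)}b_{vx_1}(b^{\ell-1})_{vx_{\ell+1}}\nonumber\\
&&\quad\le\sqrt{3\ell N^\tau}\sum_{x,y}(b^\ell)_{xy}\Big[\sum_vb_{vx}(b^{\ell-1})_{vy}^2\Big]^{1/2}\nonumber\\
&&\quad\le\big(3\ell N^\tau\,t_{2\ell}\,D\,t_{2\ell-2}\big)^{1/2}.
\eea
H\"older's inequality gives $t_{2\ell-2}\le N^{1/\ell}t_{2\ell}^{1-1/\ell}\le2t_{2\ell}/\|b\|^2$. The fraction of bad walks is then $O(\sqrt{\ell^3N^\tau D}/\Lambda)=N^{(\tau-\tau_0)/2+o(1)}$, which proves the claim.

Now put $\nu=\rho^{2p}/(8pN^2)$. Call a link $e$ weak if, for some set $Z_e$ as above, fewer than $\nu$ loops of length $2p$ in the current graph contain $e$ and avoid $Z_e$. Starting from $H$, delete weak links one at a time and record their sets, until none is left. Call the result $H^*$, and give its links the empty set.

Take a closed walk of length $2p$ in $H$ that is not bad and does not survive. When its first link was deleted, it ran along one of the fewer than $\nu$ loops counted at that step. There are at most $N^2/2$ steps and $4p$ walks per loop, so at most $\rho^{2p}/4$ such walks are lost. By the claim, $H^*$ retains at least $\rho^{2p}/2$ closed walks of length $2p$. Its largest eigenvalue is therefore at least $(2N)^{-1/2p}\rho\ge(1-o(1))\Lambda$.

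Let $L_r$ be the number of loops of length $r$ in $H^*$ with a marked oriented link. The claim, applied to $H^*$ with empty sets, gives $L_{2\ell}\ge[(1-o(1))\Lambda]^{2\ell}$ for $p\le\ell\le2p$.

Take now a marked loop of length $r\le N^\tau$. Its marked link is not weak, so it lies on at least $\nu$ loops of length $2p$ that avoid the other $r-2$ nodes. Replace the link by the rest of one of these loops, and mark the first new link. The result is a marked loop of length $r+2p-2$, from which both choices can be recovered. Hence
\be
L_{r+2p-2}\ge\nu L_r,\qquad\nu\ge[(1-o(1))\Lambda]^{2p-2}.
\ee
Every even $h\ge2p$ is reached in such steps from some $2\ell$ with $p\le\ell\le2p$. This proves Eq.~(\ref{LL}).

At the ceiling the Markovian law extends to odd loops, provided the degree classes have their natural sizes. {\it Suppose that $n_k\le N^{o(1)}(1+Nk^{-\gamma})$ uniformly in $k$. Then, for any fixed $h\ge3$,}
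\be
\xi(h)=h/\gamma\quad\Longrightarrow\quad\xi_C(h)=h/\gamma .
\label{ceil}
\ee
The reason is that so many loops can only live on degree classes that contain very few nodes, where $C$ resolves the network almost link by link.

Indeed, put $K=S^{1/\gamma}$, so that $T_h\le\|\hat a\|_\gamma^h\le K^h$. Fix a small $\epsilon>0$ and let $\Pi$ project on the nodes of degree less than $KN^{-\epsilon}$. Split the columns of $\Pi\hat a$ at the degree $D'=KN^{\epsilon/(\gamma-1)}$. The low-degree part has norm at most $(KN^{-\epsilon}D')^{1/2}$, by its row and column sums. The other part has norm at most $(SD'^{\,2-\gamma})^{1/2}$, by the sum of its squared entries. Both bounds equal $KN^{-\beta}$ with $\beta=\epsilon(\gamma-2)/[2(\gamma-1)]$.

Since $\|\Pi\hat a\|_h\le\|\Pi\hat a\|^{1-\gamma/h}\|\hat a\|_\gamma^{\gamma/h}$, the loops through a node of degree less than $KN^{-\epsilon}$ number at most
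\be
\Tr\Pi\hat a^h\le\|\Pi\hat a\|_h\|\hat a\|_h^{h-1}\le K^h(2N^{-\beta})^{1-\gamma/h},
\ee
which is $o(N_h)$. Among the other loops, those with successive degrees $\kappa_1,\dots,\kappa_h$ number at most $\prod_rm_{\kappa_r\kappa_{r+1}}$, with $\kappa_{h+1}=\kappa_1$. This product enters $T_h$ with weight $\prod_rw_{\kappa_r}^2\ge N^{-h\gamma\epsilon-o(1)}$. Thus $T_h\ge N_hN^{-h\gamma\epsilon-o(1)}$ for every small $\epsilon$, which proves Eq.~(\ref{ceil}).

To show that the limits are sharp we build model networks on the pure power-law sequence
\be
k_i=\lfloor(N/i)^{1/(\gamma-1)}\rfloor,\qquad i=1,\dots,N,
\label{seq}
\ee
adding one leaf if the sum is odd. In this sequence $\lfloor Nk^{1-\gamma}\rfloor$ nodes have degree $\ge k$. More than $N/2$ nodes are leaves, and $n_k\asymp Nk^{-\gamma}$ for $k\le c_0N^{1/\gamma}$, with $c_0$ a small constant. Here $\asymp$ means equality up to constant factors. Fix a constant $k_0$ such that the degrees larger than $k_0$ sum to at most $N/4$.

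Any graph placed on the nodes of degree larger than $k_0$, and not exceeding their degrees, will be called a core. We complete it as follows. For $2\le k\le k_0$, all but $O(1)$ nodes of degree $k$ are arranged in disjoint copies of a fixed $k$-regular bipartite graph. The girth of this graph can be taken larger than any given constant \cite{ES}. All missing links of nodes of degree at least two then go to distinct leaves, and the remaining leaves are paired.

The completion adds to $M$ only a diagonal block of bounded size and norm. It adds $O(N)$ loops, all of even and bounded length, and none of any length fixed in advance.

The first core is a chain of cliques. Let $s\to\infty$ with $4s\le c_0N^{1/\gamma}$, and let $n\asymp Ns^{-\gamma}$ be the smallest $n_k$ with $3s<k\le4s$. Form $j\le n$ disjoint groups, each containing one node of every degree in this range. Link two nodes if they belong to the same group or to consecutive groups. On these degrees $m_{kk'}=3j-2-j\delta_{kk'}$, so $M$ is a matrix of rank one plus a diagonal matrix of norm $O(j/n)$. Hence
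\be
\Lambda\asymp js/n\asymp js^{\gamma+1}/N,
\ee
and $T_h\asymp\Lambda^h$ for fixed $h\ge3$ when $\Lambda\to\infty$.

The chain has $N_3\ge j\binom s3$. For $h\le js/4$, fix a route of $h$ steps that goes up the chain and comes back, spending at most $s/4$ steps in each group on each way. At every step at least $s/2$ nodes are still free, so $2hN_h\ge(s/2)^h$.

Given $0<\theta\le1/\gamma$, we can take $s=N^{x+o(1)}$ and $j=N^{1+\theta-(\gamma+1)x+o(1)}$ for any $x$ between $\theta$ and $(1+\theta)/(\gamma+1)$. We then have $\varphi\ge x$ up to the length $js/4=N^{1+\theta-\gamma x+o(1)}$. The choice $x=\theta$ attains the exponent of Eq.~(\ref{U3}). The choice $x=(1+\theta)/(\gamma+1)$ attains the first term of Eq.~(\ref{phi}) and the upper end of Eq.~(\ref{window}). The choice $x=(1+\theta-\tau)/\gamma$ attains the second term.

For $\tau_1<\tau<1$ we use two chains with $j=n$. The one with $x=(1-\tau)/(\gamma-1)$ attains the third term. The other has $x=\theta$ and sets the value of $\Lambda$. They occupy different degrees, and so different blocks of $M$.

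If we keep only the links between consecutive groups, with $j\ge2$, then $m_{kk'}=2(j-1)$. We still have $T_h\asymp\Lambda^h$, with the same exponent $\theta$, but the network is bipartite. Neither $\Lambda$ nor $T_h$ can therefore give a lower limit for odd loops.

The second core is the complete bipartite graph between the nodes $1,\dots,s$ and $s+1,\dots,s+t$. It fits the sequence (\ref{seq}) if $s\le t$ and $2st^{\gamma-1}\le N$. By Eq.~(\ref{quot}), $\Lambda\le\sqrt{st}$ when $st\to\infty$, and $T_h\le2(st)^{h/2}+O(1)$. At most $4r$ nodes have degree $\ge k_r$. Equation (\ref{test}), with $f$ and $g$ the indicators of $k\ge k_s$ and $k\ge k_{s+t}$, then gives $\Lambda\ge\sqrt{st}/12$.

This core has at most $(st)^{h/2}/h$ loops of length $h$, and none longer than $2s$. For $\theta>\theta_c$ we can take $s=N^{\tau_0+o(1)}$ and $t=N^{2\theta-\tau_0+o(1)}$. This attains the exponent of Eq.~(\ref{LL}) and the lower end of Eq.~(\ref{window}), and shows that $\tau_0$ cannot be increased. For $\theta\le\theta_c$ we can take $s=1$ and $t=N^{2\theta+o(1)}$. The core then has no loops, so $\theta_c$ cannot be lowered. The limits are collected in Table~\ref{tab}.

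\begin{table}[b]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Length $h\sim N^\tau$ & Smallest $\varphi$ & Largest $\varphi$\\
\hline
$0\le\tau<\tau_0$ & $\theta$ & $(1+\theta)/(\gamma+1)$\\
$\tau_0<\tau\le\frac{1+\theta}{\gamma+1}$ & no loops & $(1+\theta)/(\gamma+1)$\\
$\frac{1+\theta}{\gamma+1}\le\tau\le\tau_1$ & no loops & $(1+\theta-\tau)/\gamma$\\
$\tau_1\le\tau<1$ & no loops & $(1-\tau)/(\gamma-1)$\\
\hline
\end{tabular}
\end{center}
\caption{Extreme values of the exponent of $N_h^{1/h}$ over all networks obeying Eq.~(\ref{class}), for even $h\ge4$ and $\theta_c<\theta\le1/\gamma$. The last column also holds for odd $h\ge5$ and for $0<\theta\le\theta_c$, where the loops of a given length can always be absent.}
\label{tab}
\end{table}

These results also locate the crossover length. For $\theta>\theta_c$, the growth $\Lambda^h$ of even loops is guaranteed up to $N^{\tau_0}$ and is impossible beyond $N^{\tau_1}$, and both extremes occur. Since $\tau_1<1/2$, this growth always ends well before the scale $N^{1/(\gamma-1)}$ suggested in Ref.~\cite{BCC}. At the ceiling $\tau_0=\tau_1=1/\gamma$, so every such network has $h^*=N^{1/\gamma+o(1)}$.

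For the Internet, Ref.~\cite{BCC} reports $\gamma\simeq2.22$. This gives $\theta_c\simeq0.41$ and $1/\gamma\simeq0.45$, and the window (\ref{window}) for $\xi(4)$ is narrower than $0.12$. The values fitted there are $\theta=0.47$, $\xi(4)=2.07$ and $\xi_C(4)=1.86$. The true count grows faster than the Markovian one, which is the direction allowed by Eq.~(\ref{window}).

All three values, however, lie above the ceiling. They were fitted over a factor of three in $N$ and cannot be asymptotic exponents at this $\gamma$. If they indicate that the AS graph is close to the ceiling, then its Markovian scaling is forced and does not show that higher-order correlations are absent. This last point is an interpretation, since we have not evaluated our finite-$N$ inequalities on the maps.

In conclusion, we have found the exact extremes of the loop exponents of a scale-free network with a given eigenvalue $\Lambda$, from triangles to loops of length $N^\tau$ with any $\tau<1$. Above $\theta_c$ the two-point correlations fix the exponent of short even loops within a narrow and optimal window, whose lower end is the Markovian estimate. For networks with the largest possible loop exponent and natural class sizes, that estimate has the right exponent for odd lengths too. We have not determined the best upper limit for odd loops in terms of $T_h$ rather than $\Lambda$. Our extremal networks are disconnected and use many leaves, and it remains open how much the limits tighten for connected networks with a larger minimum degree.

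\end{document}
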